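\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\df}{\mathrm d}
\newcommand{\nm}[1]{\lVert #1\rVert}

\begin{document}
\title{When Concavification Preserves Lipschitz Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all compact convex subsets of normed spaces on which taking the concave closure never increases the Lipschitz constant of a function. Up to affine isometry, they are the finite or countable $\ell_1$-products of $1$-Wasserstein spaces over compact metric spaces. In particular, a finite-dimensional set has this property under some norm if and only if it is a product of simplices.

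We also determine the finite-dimensional sets on which the increase can be made arbitrarily small by a choice of norm. They are the polytopes built one coordinate at a time, with each new coordinate ranging between two affine functions of the earlier ones.
\end{abstract}

\section{Introduction}

Aumann and Maschler (1995) and Kamenica and Gentzkow (2011) express the value of controlling information as the concave closure of a function of beliefs. In dynamic problems the closure is taken many times, and any increase in the Lipschitz constant can compound. It therefore matters whether there is an increase at all. Nonexpansiveness of this kind is a central hypothesis in the long-run value theorems of Renault (2011) and Laraki and Renault (2020).

Laraki (2004) studies the regularity of this operation on a general compact convex set. In finite dimension, he proves that Lipschitz constants grow by at most a bounded factor if and only if the set is a polytope. The factor is known to equal one for probability measures under the total variation norm (Laraki, 2004) and under the Kantorovich--Rubinstein norm (Dworczak and Kolotilin, 2024). These results leave open which sets and norms have factor one. Can every polytope be normed so that the factor is one, or at least close to one? Are there infinite-dimensional compact examples that are not built from spaces of measures?

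We answer these questions. After a dual description of the factor (Section~\ref{s:duality}), we show that it equals one exactly on products of $1$-Wasserstein spaces, with distances added across the components (Section~\ref{s:exact}). Nothing is assumed beyond convexity and compactness in norm: the state spaces, their metrics, and the product structure are all recovered from the behavior of the concave closure. We then show that, in finite dimension, the factor can be brought arbitrarily close to one exactly on a larger class of polytopes that we call towers (Section~\ref{s:approx}). In the plane, for example, factor one is attainable on triangles and parallelograms, approachable on the remaining trapezoids, and out of reach on every other convex body. Section~\ref{s:app} applies the results to persuasion with restricted posteriors. We compare each result with earlier work after stating it.

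\section{Model}

Let $X$ be a non-empty compact convex subset of a real normed space $(V,\nm{\cdot})$, which we may take to be complete. A \emph{splitting} of $x\in X$ is a finite family of points $x_i\in X$ and weights $\lambda_i>0$ with $\sum_i\lambda_i=1$ and $\sum_i\lambda_ix_i=x$. The \emph{concave closure} of a bounded function $f:X\to\R$ is
\[
\widehat f(x):=\sup\Big\{\sum_i\lambda_if(x_i):\ (\lambda_i,x_i)\text{ is a splitting of }x\Big\}.
\]
It is the smallest concave function above $f$. The \emph{Lipschitz factor} $\Lambda(X)$ is the least $L\in[1,\infty]$ such that $\widehat f$ is $L$-Lipschitz whenever $f$ is $1$-Lipschitz. It is invariant under affine isometries and under rescaling of the norm.

A \emph{face} of $X$ is a convex subset $F$ such that every splitting of a point of $F$ uses only points of $F$. We write $E$ for the set of extreme points of $X$. Two distinct extreme points are \emph{adjacent}, or \emph{neighbors}, if the segment joining them is a face.

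For a compact metric space $(\Omega,\rho)$, let $\Delta(\Omega)$ be the set of Borel probability measures on $\Omega$. The $1$-Wasserstein distance $W_\rho(\mu,\nu)$ is the minimum of $\int\rho\,\df\pi$ over couplings $\pi$ of $\mu$ and $\nu$. By the Kantorovich--Rubinstein theorem, it equals the supremum of $\int f\,\df(\mu-\nu)$ over $1$-Lipschitz $f$. It is thus induced by a norm, and it metrizes the weak$^\star$ topology (Villani, 2009, Chapters 5 and 6).

A \emph{Wasserstein product} is a set
\[
\prod_{j\in J}\Delta(\Omega_j)\qquad\text{with the distance}\qquad\sum_{j\in J}W_{\rho_j}(\mu_j,\nu_j),
\]
where $J$ is at most countable, each $(\Omega_j,\rho_j)$ is a compact metric space with at least two points, and $\sum_j\diam\Omega_j<\infty$. The empty product is a point. After a translation, a Wasserstein product is a compact convex subset of an $\ell_1$-sum of normed spaces.

\section{Duality}\label{s:duality}

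The Lipschitz factor measures both the cost of adjusting a splitting when its mean moves and the steepness of the affine prices that support the concave closure.

\begin{theorem}[Duality]\label{t:duality}
For $L\in[1,\infty)$, the following are equivalent.
\begin{enumerate}
\item $\Lambda(X)\le L$.
\item For every splitting $(\lambda_i,x_i)$ of a point $x$ and every $y\in X$, there are $y_i\in X$ with
\begin{equation}\label{P}
\sum_i\lambda_iy_i=y\qquad\text{and}\qquad\sum_i\lambda_i\nm{x_i-y_i}\le L\nm{x-y}.\tag{P}
\end{equation}
\item For every $1$-Lipschitz $f$ and every $x\in X$, there is an $L$-Lipschitz affine function $a\ge f$ with $a(x)=\widehat f(x)$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{a:duality}.
\end{proof}

We do not claim Theorem~\ref{t:duality} as new. Criteria of the form \eqref{P} are due to Laraki (2004) and, for general reward operators, to Laraki and Sudderth (2004). The link between steepness and supporting prices goes back to Gale (1967), and Dworczak and Kolotilin (2024) develop it for concave closures. We include a proof because we need the same constant in all three statements. The theorem restates the problem without identifying the sets that solve it, which is our next task.

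\section{Classification}

\subsection{Exact preservation}\label{s:exact}

\begin{theorem}[Exact preservation]\label{t:exact}
$\Lambda(X)=1$ if and only if $X$ is affinely isometric to a Wasserstein product. The spaces $\Omega_j$ are unique up to isometry and relabeling.
\end{theorem}

\begin{cor}\label{c:finite}
A compact convex set $X\subset\R^n$ satisfies $\Lambda(X)=1$ under some norm if and only if it is affinely isomorphic to a product of simplices. In that case, a norm gives $\Lambda(X)=1$ if and only if it induces the distance $\sum_jW_{\rho_j}$, where each $\rho_j$ is a metric on the vertices of the $j$-th simplex.
\end{cor}
\begin{proof}
Both results are proved in Appendices~\ref{a:faces}--\ref{a:exact}.
\end{proof}

For a single component, the ``if'' part of Theorem~\ref{t:exact} is Theorem~4 of Dworczak and Kolotilin (2024), with the constant given by their proof. Their argument extends directly to products. Our contribution is the converse, which to our knowledge is new in both finite and infinite dimension.

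The proof of the converse starts by showing that the Lipschitz envelope of an affine function is again affine.\footnote{Yang and Yang (2026) characterize a different class of optimization problems, over stochastic orders, by affinity of the value function. For Wasserstein spaces, the fact that the extreme points are those with an affine distance function is noted by Lenze (2026).} In particular, the distance to an extreme point is affine. It follows that the smallest face containing two extreme points is centrally symmetric.

Three steps then recover the product. First, compactness forces every extreme point to be reached from any other by a convergent sum of edge vectors. This needs proof, since an infinite-dimensional convex set may have no edges at all. Second, two edges at a common extreme point lie in either a triangle of edges or a parallelogram. The triangles group the neighbors of that point into classes, which become the spaces $\Omega_j$, and the parallelograms allow the classes to be combined freely. Third, every finite subset of a class spans a face. Pairwise adjacency alone does not imply this, as neighborly polytopes show, so the metric is used again. Every Lipschitz function on $\Omega_j$ then extends to an affine function on $X$, which identifies the norm.

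\subsection{Approximate preservation}\label{s:approx}

For a compact convex set $X\subset\R^n$ with non-empty interior, let $\Lambda_*(X)$ be the infimum of $\Lambda(X)$ over all norms on $\R^n$. Laraki's theorem says that $\Lambda_*(X)<\infty$ exactly for polytopes. Corollary~\ref{c:finite} says when the value one is attained. It remains to find when it is approached.

We define \emph{towers} by induction on the dimension. A point is a tower. A set of dimension $n\ge1$ is a tower if, in suitable affine coordinates, it equals
\begin{equation}\label{T}
\{(u,t)\in\R^{n-1}\times\R:\ u\in X',\ 0\le t\le\ell(u)\},\tag{T}
\end{equation}
where $X'$ is a tower of dimension $n-1$ and $\ell$ is a non-zero affine function that is non-negative on $X'$.\footnote{With integer data, these are the polytopes in Nakajima's (1986) classification of affine toric complete intersections.}

\begin{theorem}[Approximate preservation]\label{t:approx}
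$\Lambda_*(X)=1$ if and only if $X$ is a tower.
\end{theorem}
\begin{proof}
See Appendix~\ref{a:approx}.
\end{proof}

On a tower, we make each coordinate much cheaper to move than the preceding ones, and adjust a splitting one coordinate at a time. Conversely, along a sequence of norms whose factors tend to one, the cheapest directions have a limit point. The upper and lower boundaries of $X$ in that direction must be flat, and the argument can be repeated after projecting the direction away.

The infimum need not be attained. The square pyramid $\{0\le t_1\le1,\ 0\le t_2,t_3\le t_1\}$ is a tower. It has five vertices, whereas a three-dimensional product of simplices has four, six, or eight.

\section{Application: Restricted Posteriors}\label{s:app}

Suppose that a sender may induce only posterior beliefs in a closed convex set $X$. If $f$ is her payoff as a function of the posterior, her value at a prior in $X$ is the concave closure of $f$ on $X$. Thus $\Lambda(X)=1$ means that her value is never more sensitive to the prior than her payoff is to the posterior. When all posteriors are allowed, this requirement characterizes transport distances.

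\begin{prop}
Let $\Omega$ be compact and metrizable, and let $\nm{\cdot}$ be a norm that metrizes the weak$^\star$ topology on $\Delta(\Omega)$. Then $\Lambda(\Delta(\Omega))=1$ if and only if $\nm{\mu-\nu}=W_\rho(\mu,\nu)$ for all $\mu,\nu\in\Delta(\Omega)$, where $\rho(\omega,\omega'):=\nm{\delta_\omega-\delta_{\omega'}}$.
\end{prop}
\begin{proof}
Any two Dirac measures are adjacent, so the product in Theorem~\ref{t:exact} has at most one component. An affine isometry onto that component maps Dirac measures onto Dirac measures and is determined by its values on them.
\end{proof}

A natural restriction is that the signal reveal nothing about a protected attribute (Strack and Yang, 2024). Protecting one attribute turns out to be quite different from protecting two attributes separately.

\begin{prop}
Let the prior be uniform on $\{1,\dots,n\}^2$, with $n\ge3$.
\begin{enumerate}
\item If $X$ is the set of beliefs whose first marginal is uniform, then $\Lambda(X)=1$ under some norm.
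\item If $X$ is the set of beliefs whose two marginals are both uniform, then there is $\varepsilon_n>0$ such that $\Lambda(X)\ge1+\varepsilon_n$ under every norm.
\end{enumerate}
\end{prop}
\begin{proof}
In the first case, conditioning on the first coordinate identifies $X$ with a product of simplices. In the second case, $X$ is a rescaled Birkhoff polytope, which has one facet for each entry of the matrix. In a tower, the direction of the last coordinate is parallel to all facets but two. A non-zero matrix with zero row and column sums has at least four non-zero entries, so $X$ has no such direction. Theorem~\ref{t:approx}, applied in the affine hull of $X$, gives the claim.
\end{proof}

\section{Concluding remarks}

\paragraph{Compactness.} Theorem~\ref{t:exact} concerns sets that are compact in norm. It does not cover the total variation norm on an infinite state space. Without compactness there are also examples of a different kind. The set $\{x\in L^1[0,1]:0\le x\le1\}$ satisfies \eqref{P} with $L=1$, because all the $x_i$ can be moved pointwise in the direction of $y-x$, and yet it has no edges. We do not classify the non-compact examples.

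\paragraph{Transport on convex sets.} Borsoni (2025) extends a metric on the extreme points of a general convex set to a seminorm of Kantorovich--Rubinstein type. When this seminorm is a norm under which the set is compact, Theorem~\ref{t:exact} shows that splittings can always be adjusted without loss only if the set is a product of ordinary Wasserstein spaces.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Aumann, R. J., and M. Maschler (1995): \emph{Repeated Games with Incomplete Information}, MIT Press.
\item Borsoni, T. (2025): ``Convex extensions and optimal transport,'' arXiv:2512.01722.
\item Dworczak, P., and A. Kolotilin (2024): ``The persuasion duality,'' \emph{Theoretical Economics}, 19; arXiv:1910.11392.
\item Gale, D. (1967): ``A geometric duality theorem with economic applications,'' \emph{Review of Economic Studies}, 34, 19--24.
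\item Kaibel, V., and M. Wolff (2000): ``Simple 0/1-polytopes,'' \emph{European Journal of Combinatorics}, 21, 139--144.
\item Kamenica, E., and M. Gentzkow (2011): ``Bayesian persuasion,'' \emph{American Economic Review}, 101, 2590--2615.
\item Laraki, R. (2004): ``On the regularity of the convexification operator on a compact set,'' \emph{Journal of Convex Analysis}, 11, 209--234.
\item Laraki, R., and J. Renault (2020): ``Acyclic gambling games,'' \emph{Mathematics of Operations Research}, 45, 1237--1257.
\item Laraki, R., and W. D. Sudderth (2004): ``The preservation of continuity and Lipschitz continuity by optimal reward operators,'' \emph{Mathematics of Operations Research}, 29, 672--685.
\item Lenze, D. (2026): ``The metric and convex structures of Wasserstein spaces,'' arXiv:2612.35447.
\item Nakajima, H. (1986): ``Affine torus embeddings which are complete intersections,'' \emph{T\^ohoku Mathematical Journal}, 38, 85--98.
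\item Renault, J. (2011): ``Uniform value in dynamic programming,'' \emph{Journal of the European Mathematical Society}, 13, 309--330.
\item Strack, P., and K. H. Yang (2024): ``Privacy-preserving signals,'' \emph{Econometrica}, 92, 1907--1938.
\item Villani, C. (2009): \emph{Optimal Transport: Old and New}, Springer.
\item Yang, F., and K. H. Yang (2026): ``Stochastic optimization and coupling,'' arXiv:2603.11448.
\end{list}}

\appendix
\section{Appendix: Proofs}

\subsection{Proof of Theorem \ref{t:duality}}\label{a:duality}

\emph{2 implies 1.} For $1$-Lipschitz $f$, condition \eqref{P} gives $\widehat f(y)\ge\sum_i\lambda_if(x_i)-L\nm{x-y}$. Take the supremum over splittings of $x$, and then exchange $x$ and $y$.

\emph{1 implies 2.} Fix the splitting and $y$. Since $X$ is compact, the convex set
\[
Q:=\Big\{\Big(\sum_i\lambda_iy_i,\ r\Big):\ y_i\in X,\ r\ge\sum_i\lambda_i\nm{x_i-y_i}\Big\}
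\]
is closed in $V\times\R$. Suppose that $(y,L\nm{x-y})\notin Q$, and separate this point strictly from $Q$. The coefficient of $r$ is non-zero because $(y,r)\in Q$ for all large $r$. We obtain a continuous affine function $a$ with $a(z)+r\ge0$ on $Q$ and $a(y)<-L\nm{x-y}$. The function $f(u):=\min_{z\in X}\{a(z)+\nm{u-z}\}$ is $1$-Lipschitz and satisfies $f\le a$ and $\sum_i\lambda_if(x_i)\ge0$. Hence $\widehat f(x)\ge0$ and $\widehat f(y)\le a(y)<-L\nm{x-y}$, a contradiction.

\emph{1 is equivalent to 3.} If $\widehat f$ is $L$-Lipschitz, then $z\mapsto\sup_{y\in X}\{\widehat f(y)-L\nm{z-y}\}$ is a concave $L$-Lipschitz extension of $\widehat f$ to $V$. By the Hahn--Banach theorem, it has a supergradient of norm at most $L$ at $x$. Conversely, under statement 3, $\widehat f$ is a pointwise minimum of $L$-Lipschitz functions. \qed

\subsection{Affine functions and faces}\label{a:faces}

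In this subsection and the next, we assume that $\Lambda(X)=1$, and \eqref{P} always refers to $L=1$. Every non-empty closed face of $X$ inherits \eqref{P}. We write $d_e(x):=\nm{x-e}$, and $d_F(x)$ for the distance from $x$ to a set $F$.

Let $\mathcal A$ be the space of restrictions to $E$ of continuous affine functions on $X$. By the Krein--Milman theorem, such a function attains its maximum and minimum on $E$. Hence the affine extension is unique, and $\mathcal A$ is closed under uniform limits.

\begin{lemma}\label{l:affine}
Let $F$ be a non-empty closed face and $a$ a continuous affine function on $F$. Then $a^F(x):=\min_{z\in F}\{a(z)+\nm{x-z}\}$ is affine on $X$. Moreover:
\begin{enumerate}
\item[(a)] $d_F$ is affine, $d_e$ is affine for every $e\in E$, and $E$ is compact.
\item[(b)] If $S\subset E$ is finite and affinely independent and $\conv S$ is a face, then $\min_{s\in S}\{c_s+d_s\}\in\mathcal A$ for all real numbers $c_s$.
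\item[(c)] A continuous affine function that is $1$-Lipschitz on $E$ is $1$-Lipschitz on $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $a^F$ is convex and $1$-Lipschitz. Let $(\lambda_i,x_i)$ be a splitting of $x$, and let $z$ attain the minimum at $x$. Apply \eqref{P} with target $z$. The resulting points $z_i$ lie in the face $F$, so
\[
\sum_i\lambda_ia^F(x_i)\le\sum_i\lambda_i\big(a(z_i)+\nm{x_i-z_i}\big)\le a^F(x).
\]
Thus $a^F$ is also concave.

(a) Take $a=0$ for the first two claims. Conversely, if $d_e$ is affine, then its zero set $\{e\}$ is a face. Since limits of affine functions are affine, $E$ is closed.

(b) Let $F=\conv S$ and $a(s)=c_s$. For $e\in E$, the function $a+d_e$ is affine on $F$, so its minimum $a^F(e)$ is attained on $S$.

(c) Let $a$ be the function. For $e\in E$, the affine function $a(e)-a-d_e$ is non-positive on $E$, hence on $X$. If $x=\sum_i\lambda_ie_i$ with $e_i\in E$ and $y\in X$, then \eqref{P} gives $a(x)-a(y)\le\sum_i\lambda_i\nm{e_i-y_i}\le\nm{x-y}$. Such points $x$ are dense in $X$.
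\end{proof}

Since $E$ is compact, every $x\in X$ is the barycenter of some $\nu\in\Delta(E)$. We say that $\nu$ \emph{represents} $x$. If $x$ belongs to a closed face $F$, then $\int d_F\,\df\nu=d_F(x)=0$, so $\nu$ is concentrated on $F$.

\begin{lemma}\label{l:law}
If $p,q\in E$ are adjacent, then $d_p-d_q$ has the same distribution under any two measures representing the same point.
\end{lemma}
\begin{proof}
For every $c\in\R$, the function $(d_p-d_q-c)^+=d_p-\min\{d_p,c+d_q\}$ belongs to $\mathcal A$ by Lemma~\ref{l:affine}. The integrals of these functions determine the distribution.
\end{proof}

For $e\in E$, define the convex cone $K_e:=\{t(x-e):t\ge0,\ x\in X\}$. Because $d_e$ is affine, \emph{the norm is additive on $K_e$}.

\begin{lemma}\label{l:cone}
Let $e\in E$, $x\in X$, and $y\in V$. If $y-e\in K_e$ and $x-y\in K_e$, then $y\in X$.
\end{lemma}
\begin{proof}
Translate so that $e=0$, and choose $\varepsilon\in(0,1)$ with $\varepsilon y\in X$. Apply \eqref{P} to the splitting $\varepsilon x+(1-\varepsilon)0$ with target $\varepsilon y$. We obtain $\varepsilon y=\varepsilon y_1+(1-\varepsilon)y_2$ with $y_1,y_2\in X$. By additivity of the norm,
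\[
\varepsilon\nm{x-y_1}+(1-\varepsilon)\nm{y_2}\le\varepsilon\nm{x-y}=\varepsilon\big(\nm x-\nm{y_1}\big)-(1-\varepsilon)\nm{y_2}.
\]
The triangle inequality forces $y_2=0$. Hence $y=y_1\in X$.
\end{proof}

For $p,q\in E$, define the closed convex sets
\[
R(p,q):=\{x\in X:\ p+q-x\in X\},\qquad D(p,q):=\{x\in X:\ x+q-p\in X\}.
\]

\begin{lemma}\label{l:faces}
Let $p,q\in E$.
\begin{enumerate}
\item[(a)] $D(p,q)$ is a face, and $R(p,q)$ is the smallest face containing $p$ and $q$.
\item[(b)] If $x\in R(p,q)$, then $\nm{p-x}+\nm{x-q}=\nm{p-q}$. If also $x\in E$, then $p+q-x\in E$.
\item[(c)] If $p',q'\in E$ and $q'-p'=q-p$, then $p',q'$ are adjacent if and only if $p,q$ are.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Translate so that $p=0$. Let $x=\lambda x_1+(1-\lambda)x_2$ with $x_1,x_2\in X$ and $0<\lambda<1$.

Suppose that $x+q\in X$. Lemma~\ref{l:cone} at $0$ gives $\lambda x_1+q\in X$, so $x_1\in K_q$. Then $y:=x_1+q$ satisfies $y-q\in K_q$ and $x_1-y=0-q\in K_q$. Lemma~\ref{l:cone} at $q$ gives $y\in X$. Thus $D(p,q)$ is a face.

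Suppose instead that $q-x\in X$. Then $q-\lambda x_1=(q-x)+(1-\lambda)x_2\in K_0$, and Lemma~\ref{l:cone} at $0$ gives $q-\lambda x_1\in X$. Hence $-x_1\in K_q$. Now $y:=q-x_1$ satisfies $y-q\in K_q$ and $0-y=x_1-q\in K_q$, so $y\in X$. Thus $R(p,q)$ is a face. Any face containing $p$ and $q$ contains their midpoint, and therefore contains $R(p,q)$.

(b) The affine function $d_p+d_q$ attains its minimum $\nm{p-q}$ on a face containing $p$ and $q$. The reflection $x\mapsto p+q-x$ is an affine automorphism of the face $R(p,q)$, so it preserves extreme points.

(c) The face $R(p,q')$ contains all four points. Its reflection maps the segment $[p,q]$ onto $[q',p']$, and maps faces to faces.
\end{proof}

In particular, distinct $p,q\in E$ are adjacent if and only if $E\cap R(p,q)=\{p,q\}$.

\subsection{Edges, parallelograms, and simplices}\label{a:edges}

The next three lemmas are the three steps described in Section~\ref{s:exact}.

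\begin{lemma}\label{l:edges}
Suppose that $0\in E$, and let $N$ be the set of its neighbors. Every $u\in E$ is the sum of a finite (possibly empty) or absolutely convergent series $\sum_ng_n$, with $g_n\in N$ and $g_m+g_n\in X$ for $m\ne n$.
\end{lemma}
\begin{proof}
For $w\in E$, let $B(w):=E\cap R(0,w)$, a compact set. By Lemma~\ref{l:cone},
\[
B(w)=\{g\in E:\ w-g\in K_0\}.
\]
If $g\in B(w)$, then $B(g)\subset B(w)$, and $w-g\in B(w)$ by Lemma~\ref{l:faces}(b). Removing terms one at a time, we obtain:
\begin{equation}\label{sub}
\text{if $w\in E$ is a finite sum of elements of $E$, then every subsum lies in $B(w)$.}
\end{equation}

We claim that $B(w)\cap N\ne\emptyset$ for every non-zero $w\in E$. Suppose not, and let $v\in B(w)$ be non-zero. Since $v\notin N$, there is $g\in B(v)\setminus\{0,v\}$, and one of $g$ and $v-g$ has norm at most $\nm v/2$. By iteration, $B(v)$ contains non-zero elements of arbitrarily small norm. Now let $g$ have maximal norm among the elements of $B(v)$ of norm at most $\nm v/2$. If $\nm g<\nm v/2$, adding a small non-zero element of $B(v-g)$ contradicts maximality, by \eqref{sub} and additivity of the norm. Thus every non-zero $v\in B(w)$ is a sum of two elements of $B(w)$ of norm $\nm v/2$.

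Repeated halving gives $w_\alpha\in B(w)$, indexed by finite binary words, with $w_\emptyset=w$, $w_\alpha=w_{\alpha0}+w_{\alpha1}$, and $\nm{w_\alpha}=2^{-|\alpha|}\nm w$. Let $r_n$ be the sum of the $w_\alpha$ over words of length $n$ ending in $0$. By \eqref{sub}, $r_n\in E$. For $m<n$, we have $r_m-r_n=p-q$, where $p$ and $q$ are disjoint subsums of $\sum_{|\alpha|=n}w_\alpha$, each of norm $\nm w/4$. By \eqref{sub}, $p,q,p+q\in E$, so $0\in R(p,q)$. Lemma~\ref{l:faces}(b) gives $\nm{r_m-r_n}=\nm w/2$. This contradicts compactness and proves the claim.

Set $u_0=u$. While $u_{n-1}\ne0$, choose $g_n\in B(u_{n-1})\cap N$ whose norm is at least half the supremum of the norm on that set, and put $u_n:=u_{n-1}-g_n\in B(u_{n-1})$. Additivity gives $\sum_n\nm{g_n}\le\nm u$. If the process does not stop, then $u_n$ converges to some $u_\infty\in\bigcap_nB(u_n)$. Were $u_\infty\ne0$, a point $g\in B(u_\infty)\cap N$ would force $\nm{g_n}\ge\nm g/2$ for all $n$, which is impossible. Hence $u=\sum_ng_n$. Finally, $g_m+g_n\in X$ for $m<n$ by \eqref{sub}, applied to $u=g_1+\dots+g_n+u_n$.
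\end{proof}

\begin{lemma}\label{l:square}
If $g$ and $h$ are distinct neighbors of $e\in E$ that are not adjacent to each other, then $E\cap R(g,h)=\{g,\,h,\,e,\,g+h-e\}$.
\end{lemma}
\begin{proof}
Translate so that $e=0$. The set $(E\cap R(g,h))\setminus\{g,h\}$ is non-empty. Let $k$ be any of its elements, and let $k':=g+h-k$, which also belongs to it. It suffices to prove that $0\in\{k,k'\}$. Additivity of the norm gives
\begin{equation}\label{norms}
\nm k+\nm{k'}=\nm g+\nm h.
\end{equation}

Let $\varphi:=d_0-d_g$ and $\psi:=d_0-d_h$. By Lemma~\ref{l:law}, each of these functions takes the same pair of values at $k,k'$ as at $g,h$, up to order. Relabel $k$ and $k'$ so that $\varphi(k)=\varphi(g)=\nm g$ and $\varphi(k')=\varphi(h)$. Then $\nm k=\nm g+\nm{k-g}>\nm g$, so \eqref{norms} gives $\psi(k')\le\nm{k'}<\nm h=\psi(h)$. Therefore $\psi(k)=\nm h$ and $\psi(k')=\psi(g)$. In turn, $\nm k>\nm h$ and $\varphi(k')\le\nm{k'}<\nm g$. We have reached conditions that are symmetric in $g$ and $h$:
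\[
\varphi(k)=\nm g>\varphi(h),\qquad\psi(k)=\nm h>\psi(g).
\]

Apply \eqref{P} to the splitting $\frac12g+\frac12h$ with target $k/2$. We obtain $y_1,y_2\in X$ with $y_1+y_2=k$ and
\[
\nm{y_1-g}+\nm{y_2-h}\le\nm{k'}=\big(\nm g-\nm{y_1}\big)+\big(\nm h-\nm{y_2}\big).
\]
By the triangle inequality,
\begin{equation}\label{between}
\nm{y_1}+\nm{y_1-g}=\nm g,\qquad\nm{y_2}+\nm{y_2-h}=\nm h.
\end{equation}
Let $\nu_i$ represent $y_i$. The affine function $d_0+d_h$ is at least $\nm h$, so by \eqref{between} it equals $\nm h$ on $\supp\nu_2$. For $z\in\supp\nu_2$, therefore,
\[
\varphi(z)\le\nm z+\nm{z-h}-\nm{h-g}=\varphi(h)<\nm g.
\]
Both $(\nu_1+\nu_2)/2$ and $(\delta_0+\delta_k)/2$ represent $k/2$, and the latter assigns mass $1/2$ to $\{\varphi=\nm g\}$. By Lemma~\ref{l:law}, $\nu_1$ is concentrated on this set. Since $\varphi$ is affine, $\nm{y_1}-\nm{y_1-g}=\nm g$. Together with \eqref{between}, this gives $y_1=g$. By symmetry, $y_2=h$. Hence $k=g+h$ and $k'=0$.
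\end{proof}

\begin{lemma}\label{l:clique}
Let $Y$ be a closed face whose extreme points are pairwise adjacent. Then every non-empty finite $S\subset E\cap Y$ is affinely independent, and $\conv S$ is a face.
\end{lemma}
\begin{proof}
We may assume that $Y=X$. An affine dependence in $S$ would give two disjoint subsets of $S$ with intersecting convex hulls, which is impossible if these hulls are faces. So it suffices to prove the second claim. We use induction on $|S|$, the cases $|S|\le2$ being given.

Suppose that every proper subset of $S$ spans a face but $S$ does not. Let $T$ be the set of points of $E\setminus S$ that lie in the support of a measure representing some point of $\conv S$. Then $T\ne\emptyset$.

\emph{Step 1: There is a closest pair in $T\times S$.} By Lemma~\ref{l:law} and continuity, for all distinct $p,q\in E$,
\begin{equation}\label{values}
(d_p-d_q)(T)\subset(d_p-d_q)(S).
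\end{equation}
Let $g\in T$ and $e\in S$. Taking $(p,q)=(e,g)$ yields $s\in S$ with $\nm{g-e}=\nm{s-e}-\nm{s-g}$. In particular, $s\ne e$. Taking $(p,q)=(e,s)$ then shows that $2\nm{g-e}-\nm{s-e}$ lies in the finite set $(d_e-d_s)(S)$. Thus only finitely many distances occur between $T$ and $S$. From now on, fix $g\in T$ and $e\in S$ at the minimal distance $\delta>0$. Let $\eta>0$ be the least distance between distinct points of $S$.

\emph{Step 2: Moving mass from near $g$ to $e$.} Let $\nu$ represent $x\in\conv S$, with $g\in\supp\nu$, and let $\mu=\sum_{s\in S}\mu_s\delta_s$ also represent $x$. Fix $r\in(0,\delta)$. Let $t>0$ be the $\nu$-measure of the ball of radius $r$ around $g$. Let $\gamma$ be $\nu$ conditioned on this ball, and let $g_r$ be the barycenter of $\gamma$. Then $\gamma(S)=0$ and $\nm{g_r-g}\le r$.

The point $y:=x+t(e-g_r)$ lies in $X$, since it is represented by $\nu-t\gamma+t\delta_e$. Apply \eqref{P} to the splitting $\mu$ with target $y$, and let $\nu_s$ represent the resulting point $y_s$ for each $s$ with $\mu_s>0$. Put $\pi:=\sum_s\mu_s\,\delta_s\otimes\nu_s$, and let $\nu'$ be its second marginal, which represents $y$. Since each $d_s$ is affine,
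\begin{equation}\label{cost}
\int\nm{z-s}\,\df\pi(s,z)=\sum_s\mu_s\nm{y_s-s}\le t(\delta+r).
\end{equation}

\emph{Step 3: Bounding the mass of $(\nu'-\mu)^+$.} We treat the sets $E\setminus S$, $S\setminus\{e\}$, and $\{e\}$ in turn.

The measure $(\nu'+t\gamma)/(1+t)$ represents $(x+te)/(1+t)\in\conv S$. Hence $\supp\nu'\subset S\cup T$, and \eqref{cost} gives $\nu'(E\setminus S)\le t(1+r/\delta)$.

The signed measure $\sigma:=\mu+t\delta_e-\nu'-t\gamma$ has zero mass and zero first moment. So $\sigma^+$ and $\sigma^-$, after normalization, represent the same point. The first is concentrated on $S$, and the second charges $E\setminus S$. Thus $\supp\sigma^+$ does not span a face, and by the induction hypothesis it equals $S$. It follows that $\nu'(\{s\})<\mu_s$ for every $s\in S\setminus\{e\}$.

Since $d_g$ is affine, $d_g(y)-d_g(x)=t\big(\delta-d_g(g_r)\big)\ge t(\delta-r)$. Subtracting this from \eqref{cost} gives
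\[
\int\big(\nm{z-s}-d_g(z)+d_g(s)\big)\,\df\pi(s,z)\le2tr.
\]
The integrand is non-negative. It is at least $\eta$ when $z=e\ne s$, because $d_g(s)\ge\delta=d_g(e)$. Hence $\nu'(\{e\})-\mu_e\le2tr/\eta$.

Altogether, the mass $m$ of $(\nu'-\mu)^+$ satisfies
\[
m\le t/\theta_r,\qquad\text{where }\theta_r:=(1+r/\delta+2r/\eta)^{-1}.
\]

\emph{Step 4: The contradiction.} We have $m>0$ because $y\ne x$. Let $z_r\in X$ and $x_r\in\conv S$ be the barycenters of $(\nu'-\mu)^+/m$ and $(\nu'-\mu)^-/m$. Then $z_r=x_r+(t/m)(e-g_r)$. Since $\theta_r\le t/m$, convexity gives $x_r+\theta_r(e-g_r)\in X$. Letting $r\to0$ along a subsequence, we find $x_0\in\conv S$ with $x_0+e-g\in X$. The face $D(g,e)$ contains $x_0$, so it contains some $s\in S$. This means that $g\in R(s,e)=[s,e]$, which is impossible because $g$ is extreme and $g\notin S$.
\end{proof}

\subsection{Proof of Theorem \ref{t:exact} and Corollary \ref{c:finite}}\label{a:exact}

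\emph{If.} We use the transport argument of Dworczak and Kolotilin (2024) in each component. Let $(\lambda_i,\mu^i)$ be a splitting of $\mu$ in a Wasserstein product, and let $\nu$ be the target. For each $j$, disintegrate an optimal coupling of $\mu_j$ and $\nu_j$ as $\mu_j(\df\omega)\kappa_j(\omega,\df\omega')$, and put $\nu^i_j:=\int\kappa_j(\omega,\cdot)\,\df\mu_j^i(\omega)$. Then $\sum_i\lambda_i\nu_j^i=\nu_j$ and
\[
\sum_i\lambda_iW_{\rho_j}(\mu_j^i,\nu_j^i)\le\sum_i\lambda_i\iint\rho_j(\omega,\omega')\,\kappa_j(\omega,\df\omega')\,\df\mu_j^i(\omega)=W_{\rho_j}(\mu_j,\nu_j).
\]
Summing over $j$ gives \eqref{P} with $L=1$.

\medskip
\emph{Only if.} Suppose that $\Lambda(X)=1$ and that $X$ is not a point. Translate so that $0\in E$, and let $N$ be the set of neighbors of $0$.\footnote{The way we recover a product from the edges at one extreme point has a finite precedent in the theorem of Kaibel and Wolff (2000) that simple $0/1$-polytopes are products of simplices.}

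\emph{Step 1: The components.} For $g,h\in N$, write $g\sim h$ if $g$ and $h$ are equal or adjacent. Then
\begin{equation}\label{sim}
g\sim h\quad\Longleftrightarrow\quad g+h\notin X.
\end{equation}
Indeed, if $g+h\in X$, then $0\in R(g,h)$, which rules out $g\sim h$. If $g\not\sim h$, then $g+h\in E$ by Lemma~\ref{l:square}.

The relation is transitive. Otherwise, there are distinct $g,h,k\in N$ with $g\sim h$, $h\sim k$, and $g\not\sim k$. Lemma~\ref{l:square} at $h$ gives $h\in R(g,k)$, and Lemma~\ref{l:square} at $0$ then gives $h=g+k$. So $g\in R(0,h)$, contrary to $h\in N$. Let $(N_j)_{j\in J}$ be the equivalence classes. Put $\Omega_j:=N_j\cup\{0\}$, with the metric $\rho_j$ induced by the norm.

\emph{Step 2: The extreme points form a product.} We claim that a sum of $n$ elements from distinct classes is extreme. For $n\le2$, this is known. For $n\ge3$, write the sum as $s+g+h$, where $g$ and $h$ are two of its terms. By induction, $s$, $s+g$, and $s+h$ are extreme. By Lemma~\ref{l:faces}(c), the last two are neighbors of $s$ and are not adjacent to each other. Lemma~\ref{l:square} gives $s+g+h\in E$.

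By additivity of the norm, $\sum_j\sup_{g\in N_j}\nm g\le\diam X$. Hence $J$ is at most countable and $\sum_j\diam\Omega_j<\infty$. Since $E$ is closed, $\Phi(\omega):=\sum_j\omega_j$ defines a map from $\prod_j\Omega_j$ to $E$. It is onto by Lemma~\ref{l:edges} and \eqref{sim}. Moreover,
\begin{equation}\label{l1}
\nm{\Phi(\omega)-\Phi(\omega')}=\sum_j\nm{\omega_j-\omega'_j}.
\end{equation}
To see this, exchange the $j$-th coordinates of $\omega$ and $\omega'$ to obtain $\tilde\omega$ and $\tilde\omega'$. Then $\Phi(\tilde\omega)+\Phi(\tilde\omega')=\Phi(\omega)+\Phi(\omega')$, so Lemma~\ref{l:faces}(b) gives
\[
\nm{\Phi(\omega)-\Phi(\omega')}=\nm{\omega_j-\omega'_j}+\nm{\Phi(\tilde\omega)-\Phi(\omega')}.
\]
Induction proves \eqref{l1} when finitely many coordinates differ, and the general case follows by taking limits.

\emph{Step 3: Lipschitz functions of one coordinate belong to $\mathcal A$.} Choose $h_i\in N_i$ for every $i$, and define the closed face
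\[
Y_j:=X\cap\bigcap_{i\ne j}D(0,h_i).
\]
It contains $\Omega_j$ by Step~2. Conversely, let $\Phi(\omega)\in Y_j$ and $i\ne j$. Since $\Phi(\omega)-\omega_i\in E$, Lemma~\ref{l:cone} gives $\omega_i+h_i\in X$, so $\omega_i=0$ by \eqref{sim}. Thus $E\cap Y_j=\Omega_j$. In particular, $\Omega_j$ is compact, and Lemma~\ref{l:clique} applies to $Y_j$.

Let $f$ be $1$-Lipschitz on $\Omega_j$, and let $S\subset\Omega_j$ be finite and non-empty. By Lemmas~\ref{l:affine} and~\ref{l:clique}, the function $\min_{s\in S}\{f(s)+d_s\}-d_{Y_j}$ belongs to $\mathcal A$. The affine function $d_{\Phi(\omega)}$ attains its minimum over $Y_j$ on $\Omega_j$, so \eqref{l1} gives $d_{Y_j}(\Phi(\omega))=\sum_{i\ne j}\nm{\omega_i}$. By \eqref{l1} again, our function takes the value
\[
\min_{s\in S}\{f(s)+\nm{\omega_j-s}\}
\]
at $\Phi(\omega)$. If $S$ is an $\varepsilon$-net of $\Omega_j$, this is within $2\varepsilon$ of $f(\omega_j)$. Therefore $\Phi(\omega)\mapsto f(\omega_j)$ belongs to $\mathcal A$.

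\emph{Step 4: The isometry.} For $\mu\in\prod_j\Delta(\Omega_j)$, let
\[
\Psi(\mu):=\sum_j\int_{\Omega_j}\omega_j\,\df\mu_j(\omega_j).
\]
This point lies in $X$, since it is represented by the image of $\bigotimes_j\mu_j$ under $\Phi$. The map $\Psi$ is affine, and the triangle inequality gives $\nm{\Psi(\mu)-\Psi(\nu)}\le\sum_jW_{\rho_j}(\mu_j,\nu_j)$. Its image is compact and convex and contains $E$, so it equals $X$.

Let $J'\subset J$ be finite, and let $f_j$ be $1$-Lipschitz on $\Omega_j$ for $j\in J'$. By Step~3, there is a continuous affine function $a$ on $X$ with $a(\Phi(\omega))=\sum_{j\in J'}f_j(\omega_j)$. It is $1$-Lipschitz on $E$ by \eqref{l1}, and hence on $X$ by Lemma~\ref{l:affine}(c). Thus
\[
\sum_{j\in J'}\int f_j\,\df(\mu_j-\nu_j)=a(\Psi(\mu))-a(\Psi(\nu))\le\nm{\Psi(\mu)-\Psi(\nu)}.
\]
Taking the supremum over the $f_j$ and over $J'$ shows that $\Psi$ is an isometry.

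\medskip
\emph{Uniqueness.} The extreme points of a Wasserstein product are the tuples of Dirac measures. Two tuples that differ in exactly one coordinate are adjacent. If they differ in more, exchanging one of those coordinates gives another pair with the same midpoint, so they are not adjacent. The spaces $\Omega_j$ are therefore isometric to the maximal sets of pairwise adjacent extreme points that contain a given extreme point.

\emph{Corollary \ref{c:finite}.} A Wasserstein product has finite dimension exactly when $J$ and all the $\Omega_j$ are finite, in which case it is a product of simplices. Conversely, any metrics on the vertex sets make a product of simplices into a Wasserstein product. Finally, if a product of simplices has $\Lambda(X)=1$, then Step~1 returns the vertex sets of the given simplices, and Step~4 shows that the distance is $\sum_jW_{\rho_j}$. \qed

\subsection{Proof of Theorem \ref{t:approx}}\label{a:approx}

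Both directions are by induction on the dimension, and dimension zero is trivial.

\emph{If.} Let $X$ have the form \eqref{T}. Suppose that $X'$ satisfies \eqref{P} with constant $L$ under a norm $\nm{\cdot}'$, and let $\kappa$ be the Lipschitz constant of $\ell$ under that norm. Give $\R^n$ the norm $\nm u'+\varepsilon|t|$.

Consider a splitting $(\lambda_i,(u_i,t_i))$ of $(u,t)$ and a target $(\bar u,\bar t)\in X$. Choose $\bar u_i\in X'$ by \eqref{P}, and put $b_i:=\min\{t_i,\ell(\bar u_i)\}$. Then $\sum_i\lambda_i|b_i-t_i|\le\kappa L\nm{u-\bar u}'$. Since $0\le\bar t\le\sum_i\lambda_i\ell(\bar u_i)$, we can move all the $b_i$ in the same direction to numbers $\bar t_i\in[0,\ell(\bar u_i)]$ with mean $\bar t$. This gives
\[
\sum_i\lambda_i|\bar t_i-b_i|=\Big|\bar t-\sum_i\lambda_ib_i\Big|\le|\bar t-t|+\kappa L\nm{u-\bar u}'.
\]
Hence $X$ satisfies \eqref{P} with constant $L(1+2\varepsilon\kappa)$. Letting $\varepsilon\to0$ shows that $\Lambda_*(X)\le\Lambda_*(X')=1$.

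\medskip
\emph{Only if.} Let $\nm{\cdot}_m$ be norms whose Lipschitz factors $L_m$ are finite and tend to one. Rescale them so that $\nm{\cdot}_m\ge|\cdot|$, the Euclidean norm, with $\nm{v_m}_m=|v_m|=1$ for some $v_m$. Passing to a subsequence, we may assume that $v_m\to v$. Choose orthonormal coordinates in which $v$ is the last basis vector, and write
\[
X=\{(u,t):\ u\in X',\ g(u)\le t\le h(u)\},
\]
where $g$ is convex, $h$ is concave, and $g<h$ on the interior of $X'$.

We claim that $h$ is affine on the interior of $X'$. Otherwise, there are interior points $u_1,u_2$ of $X'$ such that the midpoint $x$ of the points $x_i:=(u_i,h(u_i))$ lies strictly below the graph of $h$. It also lies strictly above the graph of $g$, so it is interior to $X$. Apply \eqref{P} to this splitting with target $x+\varepsilon v_m$, for a small $\varepsilon>0$. Dividing the displacements by $2\varepsilon$, we obtain
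\[
v_m=w_1^m+w_2^m,\qquad|w_1^m|+|w_2^m|\le\nm{w_1^m}_m+\nm{w_2^m}_m\le L_m,
\]
with $w_i^m$ in the cone generated by $X-x_i$. Along a subsequence, $w_i^m\to w_i$, where $v=w_1+w_2$ and $|w_1|+|w_2|\le1=|v|$. So one of the $w_i$ is a positive multiple of $v$. However, a supergradient of $h$ at $u_i$ defines a linear functional that is non-positive on $X-x_i$ and positive at $v$. This contradiction proves the claim.

The same argument with $-v_m$ shows that $g$ is affine on the interior of $X'$. Since $X$ is the closure of its interior, an affine change of coordinates gives
\[
X=\{(u,t):\ u\in X',\ 0\le t\le\ell(u)\}
\]
with $\ell$ affine. By the induction hypothesis, it remains to show that $\Lambda_*(X')=1$.

Give $\R^{n-1}$ the quotient norm $\nm u'_m:=\min_t\nm{(u,t)}_m$. If $f$ is $1$-Lipschitz on $X'$, then $F(u,t):=f(u)$ is $1$-Lipschitz on $X$. For $\theta\in[0,1]$, a splitting $(\lambda_i,u_i)$ of $u$ lifts to the splitting $(\lambda_i,(u_i,\theta\ell(u_i)))$ of $(u,\theta\ell(u))$. Hence $\widehat F(u,t)=\widehat f(u)$, and
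\[
|\widehat f(u)-\widehat f(\bar u)|\le L_m\nm{(u-\bar u,\,t-\bar t)}_m\qquad\text{for all }(u,t),(\bar u,\bar t)\in X.
\]
Taking $t=\bar t=0$ shows that $\widehat f$ is Lipschitz. If $u$ is interior to $X'$, then $(u,\ell(u)/2)$ is interior to $X$. With $t=\ell(u)/2$ and $\bar u$ near $u$, we can thus choose $\bar t$ to attain the quotient norm, which gives $|\widehat f(u)-\widehat f(\bar u)|\le L_m\nm{u-\bar u}'_m$. Integrating along segments extends this bound to all pairs of interior points, and continuity extends it to $X'$. Therefore $\Lambda_*(X')\le L_m$ for every $m$, so $\Lambda_*(X')=1$. \qed

\end{document}
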